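# Radial symmetry of steady and rotating planar vortices: a short proof by slicing the Bernoulli function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Serrano, Park, Shi and Yao proved that Euler vortex patches with angular velocity $\Omega\le0$ or $\Omega\ge\frac12$ are radial, and that so are smooth, nonnegative, compactly supported vorticities with $\Omega\le 0$. We give one three-step proof of both statements, by applying the isoperimetric inequality to the sublevel sets of the Bernoulli function. The proof uses no information about their topology and no regularity of the vorticity. It extends to all weak solutions with $\omega\in L^1\cap L^\infty$ for which $\omega-2\Omega$ has one sign. We also give short proofs of the same authors' two main theorems on gSQG patches.

## 1. Introduction

Let $\mathcal N(x)=\frac1{2\pi}\log|x|$. For $\omega\in L^1\cap L^\infty(\mathbb R^2)$, the field $v=\nabla\mathcal N*\omega$ is continuous and tends to $0$ at infinity. The fluid velocity is $v^\perp$. Given $\Omega\in\mathbb R$, let $\Psi\in C^1(\mathbb R^2)$ be the relative stream function, defined by
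$$\nabla\Psi=v-\Omega x .$$
For compactly supported $\omega$ we take $\Psi=\mathcal N*\omega-\frac\Omega2|x|^2$. The vorticity rotates uniformly with angular velocity $\Omega$ under the Euler flow when
$$\operatorname{div}(\omega\nabla^\perp\Psi)=0\quad\text{in the sense of distributions.}\tag{1}$$
Below, *radial* means radial about the origin if $\Omega\neq0$, and about some point if $\Omega=0$.

The main result of Gómez-Serrano, Park, Shi and Yao [GPSY, Theorems A and B] consists of two statements.

**(A)** Let $\omega=1_D$, where $D$ is a bounded open set with $C^1$ boundary, possibly disconnected and with holes. Suppose $\Psi$ is constant on each component of $\partial D$. If $\Omega\le0$ or $\Omega\ge\frac12$, then $D$ is radial.

**(B)** Let $\omega\ge0$ be smooth and compactly supported. Suppose $\Psi$ is constant on each component of each regular level set of $\omega$. If $\Omega\le0$, then $\omega$ is radial.

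We prove the following.

**Theorem 1.** *Let $\omega\in L^1\cap L^\infty(\mathbb R^2)$ satisfy (1). If $\omega\ge2\Omega$ a.e., or $\omega\le 2\Omega$ a.e., then $\omega$ agrees a.e. with a radial function.*

Theorem 1 contains (A) and (B). The sign condition is clear in both cases, so we check (1).

In (A), the field $\nabla^\perp\Psi$ is divergence free and tangent to $\partial D$, so (1) follows from the divergence theorem. The same applies to finite sums $\sum\alpha_i1_{D_i}$. Since $D$ is the interior of the support of $1_D\,dx$, symmetry almost everywhere gives exact symmetry.

In (B), $\nabla^\perp\Psi\cdot\nabla\omega$ vanishes on the regular level sets of $\omega$. By Sard's theorem their union is dense in $\{\nabla\omega\ne0\}$, so (1) holds.

### Earlier proofs

Fraenkel [Fr] treated simply connected stationary patches. Hmidi [H1] treated simply connected patches with $\Omega=\frac12$, and with $\Omega<0$ under a convexity-type assumption. I know of three approaches without topological assumptions.

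1. **Torsion functions [GPSY].** This proof is short for simply connected patches; see also [H2, Chapter 5]. Holes require a new Talenti-type inequality, and $\Omega\ge\frac12$ then requires a separate argument in the complement of the patch. Statement (B) requires approximation by step functions and three quantitative stability lemmas, one based on the quantitative isoperimetric inequality.

2. **Continuous Steiner symmetrization [FWZ].** Fan, Wang and Zhan identified the sign of $\omega-2\Omega$ as the right hypothesis. They proved Theorem 1 for $\omega\in C_c^2$ and, separately, for finite sums of patches bounded by Jordan curves. They rely on Brock's theory of local symmetry [Br].

3. **Level sets of the stream function [FWXZ].** Fan, Wang, Xie and Zhan proved Theorem 1 for $\omega\in C^1\cap L^1\cap L^\infty$, a class that excludes patches. They follow the components of the level sets of $\Psi$ through critical values and prove a branchwise formula for the Bernoulli function. The isoperimetric inequality and Pohozaev identities then show that a defect measure, which records branching, vanishes. This yields a semilinear equation, to which they apply a symmetry theorem of Lions [L].

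### What is new

Combining the isoperimetric inequality on level sets, as in Talenti [T], with a Pohozaev identity is an idea of Lions [L]; see also [KP, S]. It was applied to this problem, together with the Bernoulli function $B$, in [FWXZ]. Our function $Q$ below is an analogue of their componentwise deficit.

The new point is to **slice by $B$ itself**. The difficulty with $\Psi$ is that $\omega$ and $B$ may take different values on different components of one level set. With $B$, the key inequality holds for the whole level set at once, so components and critical values never have to be examined. A barycentre computation then settles the equality case.

The proof therefore needs no approximation, stability estimate, symmetrization, branching analysis, semilinear equation or earlier symmetry theorem. Patches, smooth vorticities and both ranges of $\Omega$ are handled together. To my knowledge, Theorem 1 is also new for general bounded vorticity.

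Section 2 is the complete proof for compact support, and hence of (A) and (B). Section 3 removes compact support. Section 4 is independent and proves Theorems C and D of [GPSY].

### Standard facts

Section 2 uses three textbook results.

- **Coarea formula** [Fe, 3.2.12]. For $B$ locally Lipschitz and $\varphi\ge0$ Borel, $\int\varphi|\nabla B|\,dx=\int_{\mathbb R}\int_{\{B=t\}}\varphi\,d\mathcal H^1dt$.
- **Isoperimetric inequality** [M, Theorem 14.1], with [AFP, Proposition 3.62]. A nonempty bounded open set $E\subset\mathbb R^2$ satisfies $\mathcal H^1(\partial E)^2\ge4\pi|E|$. Equality implies that $E$ is a disc up to a null set.
- **Critical sets.** If $\Delta\Psi\in L^\infty$, then $\Psi\in H^2_{\rm loc}$, and so $\Delta\Psi=0$ a.e. on $\{\nabla\Psi=0\}$ by [GT, Lemma 7.7].

We write $D_R=\{|x|<R\}$ and $M=\int\omega$. Integrals over curves and level sets are with respect to $\mathcal H^1$.

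## 2. Proof of Theorem 1 for compactly supported vorticity

Assume $\omega\not\equiv0$. Replacing $(\omega,\Omega)$ by $(-\omega,-\Omega)$ if necessary, we have
$$\rho:=\Delta\Psi=\omega-2\Omega\ge0 .$$
Since $\omega$ is integrable, this forces $\Omega\le0$. Equation (1) says that $\rho\nabla\Psi$ is curl free. Hence there is a locally Lipschitz function $B$, the Bernoulli function, with
$$\nabla B=\rho\,\nabla\Psi .\tag{2}$$
Choose the additive constant so that $B=2|\Omega|\Psi$ outside a large disc. Then $B\to T$ at infinity, where $T=0$ if $\Omega=0$ and $T=+\infty$ if $\Omega<0$.

For $t<T$, the open set $E_t=\{B<t\}$ is bounded, and its boundary lies in $\Gamma_t=\{B=t\}$. Define
$$m(t)=\int_{E_t}\rho\,dx,\qquad Q(t)=m(t)^2-8\pi\int_{\mathbb R^2}(t-B)_+\,dx .$$
Both vanish for $t\le t_0:=\inf B$. We show that $Q$ is nondecreasing, that it vanishes identically, and that this forces symmetry.

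### Step 1. $Q$ is nondecreasing

Let $Z=\{\nabla\Psi=0\}$. Almost everywhere on $Z$ we have $\rho=0$ and $\nabla B=0$. In particular, $\mathcal H^1(Z\cap\Gamma_t)=0$ for a.e. $t$, by the coarea formula. Off $Z$ we have $\rho=|\nabla B|/|\nabla\Psi|$. The coarea formula therefore gives
$$\int\varphi\rho\,dx=\int_{\mathbb R}\Big(\int_{\Gamma_t}\frac{\varphi}{|\nabla\Psi|}\Big)dt\qquad\text{for Borel }\varphi\ge0.\tag{3}$$
Thus $m$ and $Q$ are locally absolutely continuous on $(-\infty,T)$.

Next, test $\Delta\Psi=\rho$ against the compactly supported Lipschitz function $(t-B)_+$. Because $\rho\ge0$, we have $\nabla\Psi\cdot\nabla B=|\nabla\Psi||\nabla B|$, and so
$$\int_{-\infty}^t m(s)\,ds=\int\rho\,(t-B)_+\,dx=\int_{E_t}\nabla\Psi\cdot\nabla B\,dx=\int_{-\infty}^t\Big(\int_{\Gamma_s}|\nabla\Psi|\Big)ds .$$
This identity and (3) show that, for a.e. $t<T$,
$$m(t)=\int_{\Gamma_t}|\nabla\Psi|,\qquad m'(t)=\int_{\Gamma_t}\frac1{|\nabla\Psi|}.\tag{4}$$
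By the Cauchy–Schwarz and isoperimetric inequalities,
$$m(t)\,m'(t)\ \ge\ \mathcal H^1(\Gamma_t)^2\ \ge\ 4\pi|E_t| .\tag{5}$$
Hence $Q'=2mm'-8\pi|E_t|\ge0$ a.e. In particular $Q\ge0$.

### Step 2. $Q\equiv0$, and $\rho=0$ a.e. on $\{B\ge T\}$

Suppose $D_R\supset\operatorname{supp}\omega$. In $D_R$ we have $\nabla\mathcal N*1_{D_R}=x/2$, and therefore $\nabla\Psi=\nabla\mathcal N*(\rho1_{D_R})$. Symmetrizing in $x$ and $y$ gives the classical virial identity, also used in [GPSY]:
$$4\pi\int_{D_R}x\cdot\nabla B\,dx=2\iint_{D_R\times D_R}\frac{x\cdot(x-y)}{|x-y|^2}\rho(x)\rho(y)\,dx\,dy=\Big(\int_{D_R}\rho\Big)^2.\tag{6}$$

*The case $\Omega=0$.* Here $B$ has compact support. Integrating by parts in (6) gives $M^2=-8\pi\int B\le8\pi\int(-B)_+$. Hence
$$0\le Q(0^-)\le m(0^-)^2-M^2\le0 .\tag{7}$$
So $Q\equiv0$ and $m(0^-)=M$, which are the two claims.

*The case $\Omega<0$.* The set $\{B\ge T\}$ is empty, so it suffices to show that $Q(t)\to0$ as $t\to\infty$. Choose $R$ with $|D_R|=|E_t|$. For large $t$ both sets contain $\operatorname{supp}\omega$, so $\int_{D_R}\rho=m(t)$. Integration by parts gives
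$$2\int(t-B)_+\,dx=\int_{E_t}x\cdot\nabla B\,dx .\tag{8}$$
By (6) and (8),
$$Q(t)=4\pi\int(1_{D_R}-1_{E_t})\;x\cdot\nabla B\,dx .$$
Near infinity, $x\cdot\nabla B=2\Omega^2|x|^2+O(1)$. Also $\int_{D_R}|x|^2\le\int_{E_t}|x|^2$, because the two sets have the same area. Hence
$$Q(t)\le C\,|E_t\triangle D_R|\le C\pi(b^2-a^2),$$
where $a$ and $b$ are the minimum and maximum of $|x|$ on $\partial E_t$. As $t\to\infty$ we have $a\to\infty$, and the function
$$\Psi(x)=\tfrac{|\Omega|}2|x|^2+\tfrac M{2\pi}\log|x|+o(1)$$
is constant on $\partial E_t$. This gives first $b/a\to1$, and then $b^2-a^2=O(\log(b/a))+o(1)\to0$.

### Step 3. The level sets are concentric circles

Since $Q\equiv0$, both inequalities in (5) are equalities for a.e. $t\in(t_0,T)$. Fix such a $t$.

Up to a null set, $E_t$ is a disc. Call its centre $c_t$ and its boundary circle $S_t$. Then $S_t\subset\partial E_t\subset\Gamma_t$. Since $S_t$ and $\Gamma_t$ have the same length, they agree up to an $\mathcal H^1$-null set.

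Equality in Cauchy–Schwarz makes $|\nabla\Psi|$ constant on $S_t$. The divergence theorem and (4) give $\int_{S_t}\partial_n\Psi=m(t)=\int_{S_t}|\nabla\Psi|$, so $\nabla\Psi=|\nabla\Psi|\,n$ on $S_t$. Thus both $\Psi$ and $\partial_n\Psi$ are constant on $S_t$. Green's formula now yields
$$\int_{E_t}(x-c_t)\,\rho\,dx=\int_{S_t}\big((x-c_t)\,\partial_n\Psi-\Psi\,n\big)=0 .$$

Let $P(t)=\int_{E_t}x\rho\,dx$. We have just shown that $P(t)=m(t)c_t$ for a.e. $t\in(t_0,T)$. By (3), $P$ is locally absolutely continuous, with
$$P'(t)=\int_{S_t}\frac{x}{|\nabla\Psi|}=m'(t)\,c_t\quad\text{a.e.}$$
By (5), $m>0$ on $(t_0,T)$. Hence $(P/m)'=0$ a.e., and $c_t$ equals a fixed point $c$ for a.e. $t$.

By (3) and Step 2, the measure $\rho\,dx$ is therefore a superposition of uniform measures on circles centred at $c$. So $\rho$ and $\omega$ are radial about $c$.

Finally, $v$ and $\nabla\Psi$ are now both normal to $S_t$, and so is $\Omega x=v-\nabla\Psi$. If $\Omega\ne0$, this forces $c=0$. ∎

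This completes the proof of (A) and (B).

**Remark (rough patches).** Equation (1) holds for $\omega=\sum_{i=1}^n\alpha_i1_{D_i}$ whenever the $D_i$ are bounded open sets and each $\Psi(\partial D_i)$ is finite. Indeed, if $\chi$ is continuous and vanishes near $\Psi(\partial D_i)$, then $1_{D_i}\chi(\Psi)\nabla^\perp\Psi$ is divergence free. Let $\chi$ increase to $1$ off that finite set, and use that $\nabla\Psi=0$ a.e. on each level set of $\Psi$. So the proof also covers the patches of [FWZ].

## 3. Removing compact support

Let $\omega\in L^1\cap L^\infty$, and define $\rho\ge0$ and $B$ by (2) as before. Steps 1 and 3 did not use compact support. We need only show that $B$ has a limit $T\in(-\infty,\infty]$ at infinity, and reprove Step 2.

### The case $\Omega=0$

Here $\nabla B=\omega v\in L^1\cap L^\infty$. By the Sobolev inequality, $B\in L^2$ after subtracting a constant. Since $B$ is Lipschitz, it tends to $T=0$ at infinity.

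The field $X_R(x)=x\min(1,R^2/|x|^2)$ is $1$-Lipschitz, is $O(1/|x|)$ at infinity, and has divergence $2\cdot1_{D_R}$. Integrating by parts and symmetrizing,
$$-8\pi\int_{D_R}B=4\pi\int X_R\cdot\nabla B=\iint\frac{(X_R(x)-X_R(y))\cdot(x-y)}{|x-y|^2}\,\omega(x)\omega(y)\,dx\,dy .$$
The right side tends to $M^2$ as $R\to\infty$, by dominated convergence. Hence $M^2\le8\pi\int(-B)_+$, and (7) applies.

### The case $\Omega<0$

Here we follow the strategy used at infinity in [FWXZ]. Multiplying $(\omega,\Omega)$ by a positive constant, assume $\Omega=-1$, so that $\nabla\Psi=x+o(1)$.

For large $s$, the set $U_s=\{\Psi<s\}$ is bounded by a $C^1$ radial graph. On this graph, $|x|$, $q:=|\nabla\Psi|$ and $h:=x\cdot n$ are all $(1+o(1))\sqrt{2s}$.

Near infinity, $\Psi$ and the polar angle $\theta$ are $C^1$ coordinates. There (2) gives $B=\beta(\Psi)$ with $\beta$ nondecreasing. Since $\partial_rB\ge\rho r/2$ for large $r$ and $\int\rho=\infty$, the function $\beta$ is unbounded. So $T=+\infty$.

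Let $s$ be large and $t=\beta(s)$. Then $E_t\subset U_s\subset E_t\cup\Gamma_t$, and $\rho=0$ a.e. on $\Gamma_t$ by (3). We use (8), the divergence theorem and the identity
$$\rho\,x\cdot\nabla\Psi=\operatorname{div}\big((x\cdot\nabla\Psi)\nabla\Psi-\tfrac12|\nabla\Psi|^2x\big).$$
With all integrals taken over $\partial U_s$, these give
$$Q(t)=\Big(\oint q\Big)^2-2\pi\oint q^2h\ \le\ \oint q^2h\cdot\oint\Big(\frac1h-\frac h{|x|^2}\Big).$$
The inequality follows from Cauchy–Schwarz and $\oint h/|x|^2=2\pi$.

The last integrand equals $v_\theta^2/(hq^2)$, where $v_\theta=v\cdot x^\perp/|x|$. Hence $Q(\beta(s))\le Cs\oint v_\theta^2/q$. Divide by $s$ and integrate over $R^2<s<2R^2$. Monotonicity of $Q\circ\beta$ and the coarea formula give, for large $R$,
$$Q(\beta(R^2))\le C\int_{A_R}v_\theta^2\,dx,\qquad A_R=\{R<|x|<3R\}.$$

Put $\omega_R=\omega1_{\{R/2<|y|<6R\}}$ and $\varepsilon_R=\|\omega_R\|_1$. On $A_R$, the contribution of $\omega-\omega_R$ to $v_\theta$ is at most
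$$\frac CR\int\min\Big(\frac{|y|}R,\frac R{|y|}\Big)|\omega(y)|\,dy=o(1/R).$$
For $\omega_R$, split the kernel $\nabla\mathcal N(z)$ into the parts $|z|<1$ and $1\le|z|<9R$. Young's inequality bounds its contribution in $L^2(A_R)$ by $C(\|\omega_R\|_2+\varepsilon_R\sqrt{\log R})$. Altogether,
$$Q(\beta(R^2))\le o(1)+C(\varepsilon_R+\varepsilon_R^2\log R).$$
Since $\sum_k\varepsilon_{2^k}<\infty$, we have $\varepsilon_{2^k}\le1/k$ for infinitely many $k$. Along these radii the right side tends to $0$. So $Q\equiv0$, and Theorem 1 is proved. ∎

## 4. The gSQG theorems

### Nonpositive angular velocity

Theorem C of [GPSY] is the following statement for Riesz and logarithmic kernels, $g=|x|^2$, and Lipschitz boundary (rectifiable if $d=2$). It extended results obtained by moving planes in [Fr, R, LZ, CNT].

**Theorem 2.** *Let $d\ge2$. Let $K\in L^1_{\rm loc}(\mathbb R^d)$ and $g\in C(\mathbb R^d)$ be strictly increasing functions of $|x|$. Let $D$ be a nonempty bounded open set with $\mathcal H^{d-1}(\partial D)<\infty$. If $\Omega\le0$ and $f=K*1_D-\frac\Omega2g$ is constant on $\partial D$, then $D$ is a ball. It is centred at the origin if $\Omega<0$.*

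The proof in [GPSY] estimates an energy along continuous Steiner symmetrization and imports a strict decay estimate from [CHVY]. Identity (10) below is the infinitesimal form of that idea. We derive it directly, so no deformation or error estimate is needed.

*Proof.* Fix orthonormal coordinates $x=(s,z)\in\mathbb R\times\mathbb R^{d-1}$. A *chord* is a component $I=(a,b)\times\{z\}$ of $D\cap(\mathbb R\times\{z\})$. Write $c_I=\frac{a+b}2$ and $l_I=\frac{b-a}2$.

Let $dI$ denote summation over the chords on a line, followed by integration in $z$. Endpoints of chords lie in $\partial D$, and by [Fe, 2.10.11],
$$\int\#\big(\partial D\cap(\mathbb R\times\{z\})\big)\,dz\le\mathcal H^{d-1}(\partial D).$$
So $dI$ is a finite measure.

For a second chord $J=(a',b')\times\{z'\}$ with $z'\ne z$, put $\kappa(s)=K(s,z-z')$ and $\delta=c_I-c_J$. Define
$$F(I,J)=\int_{a'}^{b'}\big(\kappa(b-s)-\kappa(a-s)\big)\,ds=\int_{|l_I-l_J|}^{l_I+l_J}\big(\kappa(\delta+u)-\kappa(\delta-u)\big)\,du .\tag{9}$$
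The two integrals agree because both equal $G(b-a')+G(a-b')-G(b-b')-G(a-a')$, where $G$ is a primitive of $\kappa$. The function $\kappa$ is even and strictly increasing in $|s|$. Hence $F(J,I)=-F(I,J)$, and $F(I,J)$ has the same sign as $c_I-c_J$.

Since $f$ takes the same value at both ends of $I$,
$$\int F(I,J)\,dJ+\tfrac{|\Omega|}2\big(g(b,z)-g(a,z)\big)=0 .$$
Moreover $\int|F(I,J)|\,dJ\le2\sup_{\overline D}(|K|*1_D)<\infty$, so Fubini's theorem applies. Multiply by $2c_I$, integrate in $I$ and symmetrize:
$$\iint(c_I-c_J)F(I,J)\,dI\,dJ+|\Omega|\int c_I\big(g(b,z)-g(a,z)\big)\,dI=0 .\tag{10}$$
Both integrands are nonnegative. Hence $c_I$ is a.e. equal to a constant, and this constant is $0$ if $\Omega<0$. The constant must be the $s$-coordinate of the centroid of $D$. The direction was arbitrary, so the centroid is the origin if $\Omega<0$. If $\Omega=0$, translate it to the origin.

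Now, in every direction, the chords with $c_I=0$ are dense in $\overline D$. So in all orthonormal coordinates, the maps $(s,z)\mapsto(\lambda s,z)$ with $|\lambda|\le1$ send $\overline D$ into itself. Thus $\overline D$ is star-shaped and invariant under all reflections fixing the origin. It is therefore a closed ball $\overline{D_R}$. As $|\partial D|=0$, we have $1_D=1_{D_R}$ a.e.

Finally, apply (9) to the segment $I=(r,R)\times\{0\}$, where $0\le r<R$, and to the chords $J$ of $D_R$. This gives $f(r,0)<f(R,0)$. Since $f$ is radial and $\partial D_R\subset\partial D$, no point of $\partial D$ lies in $D_R$. Hence $D=D_R$. ∎

### Large angular velocity

For $0<\alpha<1$ let $K=-C_\alpha|x|^{-\alpha}$ on $\mathbb R^2$, and set
$$C_\alpha=\frac{2^{\alpha-1}\Gamma(\frac\alpha2)}{2\pi\,\Gamma(1-\frac\alpha2)},\qquad \Omega_\alpha=\frac{2^{\alpha-1}\Gamma(1-\alpha)\Gamma(1+\frac\alpha2)}{\Gamma(1-\frac\alpha2)^2\,\Gamma(2-\frac\alpha2)} .$$

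**Theorem 3** ([GPSY]). *Let $D\subset\mathbb R^2$ be a bounded domain with $C^1$ boundary, and let $R=\sup_D|x|$. If $K*1_D-\frac\Omega2|x|^2$ is constant on $\partial D$ and $\Omega\ge R^{-\alpha}\Omega_\alpha$, then $D=D_R$.*

Theorem D of [GPSY] follows, because $|D|=\pi$ implies $R\ge1$. The maximum principle argument below is theirs. I only shorten their computation of the threshold.

*Proof.* By scaling, take $R=1$. Let $u=K*1_{D_1}$, and write $(1-\zeta)^{-\alpha/2}=\sum a_n\zeta^n$, where all $a_n>0$. For $r<1$, the divergence theorem gives
$$u'(r)=C_\alpha\int_0^{2\pi}|1-re^{i\theta}|^{-\alpha}\cos\theta\,d\theta=2\pi C_\alpha\sum_{n\ge0}a_na_{n+1}r^{2n+1}\le\Omega_\alpha r .$$
The last step uses Gauss's summation formula:
$$\sum_{n\ge0} a_na_{n+1}=\tfrac\alpha2\,{}_2F_1\big(\tfrac\alpha2,1+\tfrac\alpha2;2;1\big)=\frac{\frac\alpha2\,\Gamma(1-\alpha)}{\Gamma(2-\frac\alpha2)\Gamma(1-\frac\alpha2)} .$$
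So $u-\frac\Omega2r^2$ is nonincreasing on $[0,1]$.

Let $w=K*1_{D_1\setminus D}$, which is $C^1$ because $\alpha<1$. Choose $x_0\in\partial D$ with $|x_0|=1$. On $\partial D$, $w$ differs from $u-\frac\Omega2r^2$ by a constant, so its minimum over $\partial D$ is attained at $x_0$.

Since $\Delta K<0$ away from the origin, $w$ is superharmonic in $D$. Thus $x_0$ minimizes $w$ over $\overline D$. The outer normal of $D$ at $x_0$ is $x_0$, so
$$0\ge x_0\cdot\nabla w(x_0)=\alpha C_\alpha\int_{D_1\setminus D}\frac{x_0\cdot(x_0-y)}{|x_0-y|^{\alpha+2}}\,dy .$$
The integrand is positive, so $|D_1\setminus D|=0$. Since $\partial D$ is $C^1$, it follows that $D=D_1$. ∎
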